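# On Taylor's problem and the classes of finite graphs behind it

Claude

*Autonomous unpublished manuscript*

Erdős and Hajnal showed that a finite graph occurs in every uncountably chromatic graph if and only if it is bipartite [1]. Erdős, Hajnal, and Shelah found that the other graphs cannot be omitted independently of each other, as all long odd circuits must be present [2]. Two problems grew out of this. The first is to determine the classes of finite graphs that contain all finite subgraphs of some uncountably chromatic graph. The second is Taylor's [13]: given uncountable cardinals $\kappa$, $\lambda$ and a $\kappa$-chromatic graph $X$, is there a $\lambda$-chromatic graph whose finite subgraphs all occur in $X$?

A description by shift graphs was proposed in [2] and refuted in [4]. It does hold for stable graphs of chromatic number above $\beth_2$ [5]. Komjáth and Shelah [8] found countably many classes such that, if $\lambda^{\aleph_0}=\lambda$, every graph of cardinal and chromatic number $\lambda^+$ contains all members of one of them. They obtained models in which this description is exact. Later they forced a counterexample to Taylor's conjecture with $\lambda>\kappa$, as well as uncountably chromatic graphs whose finite chromatic numbers grow arbitrarily slowly [9]. Lambie-Hanson then constructed graphs of the latter kind in ZFC, of cardinal $2^{\aleph_1}$ [10]. One might hope, therefore, that the first problem has an answer in ZFC once the cardinality of the graph is left free.

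We prove that it has none. There is a decidable class of finite graphs which contains the finite subgraphs of some uncountably chromatic graph, of any cardinality, exactly when the continuum hypothesis fails (Theorem 2). For another decidable class this happens exactly when there is an $\omega$-Erdős cardinal, and the first such cardinal is then the least size of the graph (Theorem 3). Theorem 2 rests on a general fact: the chromatic number of any $F_\sigma$ graph on a compact metric space, if infinite, is the largest chromatic number allowed by some class of finite graphs (Theorem 1).

On the positive side, we prove in ZFC the half of Taylor's conjecture with $\lambda\le\kappa$, for all graphs (Theorem 4). The corresponding statement for actual subgraphs, which is Galvin's problem [3], can fail [7].

We do not solve the remaining case of Taylor's problem, in which $2^{\aleph_0}<\kappa<\lambda$. The classes of Theorems 1–3 allow no chromatic number above the continuum.

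**Notation.** Subgraphs need not be induced. ${\rm Chr}(X)$ is the chromatic number of $X$, and a coloring is *good* if joined vertices get different colors. If $\mathcal K$ is a class of finite graphs, a *$\mathcal K$-graph* is a graph whose finite subgraphs all belong to $\mathcal K$. We write $C=2^\omega$ for the Cantor space, and give $\omega\cup\{\infty\}$ its usual compact topology.

**Definition.** Let $\Gamma=(\Gamma_n:n<\omega)$ be a sequence of graphs on a common vertex set $Z$, and let ${\rm Chr}(\Gamma)$ be the chromatic number of their union. A *$\Gamma$-representation* of a graph $Y=(V,E)$ consists of a map $\varphi:V\to Z$ and a labeling $\ell:E\to\omega\cup\{\infty\}$ such that

1. if the edge $\{u,v\}$ has label $n<\omega$, then $\{\varphi(u),\varphi(v)\}\in\Gamma_n$;
2. every circuit of odd length $k$ has an edge with label less than $k$.

Let $\mathcal K(\Gamma)$ be the class of finite graphs that have a $\Gamma$-representation.

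A graph $Y$ with a $\Gamma$-representation is a $\mathcal K(\Gamma)$-graph. Its edges with label $\infty$ form a bipartite graph by (2), so
$$
{\rm Chr}(Y)\le 2\cdot{\rm Chr}(\Gamma).\tag{$*$}
$$
If $Y$ has $h$ vertices, $h<\omega$, then all labels $\ge h$ can be changed to $\infty$.

**Theorem 1.** *Assume that $Z$ is a compact metric space and every $\Gamma_n$ is closed in $Z\times Z$. Then every $\mathcal K(\Gamma)$-graph has chromatic number at most $2\cdot{\rm Chr}(\Gamma)$, and some $\mathcal K(\Gamma)$-graph has chromatic number at least ${\rm Chr}(\Gamma)$.*

Two lemmas are needed. The first is a form of the theorem of [1] on Specker graphs without short odd circuits. The idea of using longer and longer Specker patterns for larger labels comes from [9] and [10].

For increasing sequences $s,t$ of ordinals, both of length $4k^2$, write $s\lhd_k t$ if
$$
s(i+k)<t(i)<s(i+k+1)\qquad(i<4k^2-k-1).
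$$

**Lemma 1.** *If $k$ is odd, there are no $s_0,\dots,s_k$ with $s_k=s_0$ such that $s_j\lhd_k s_{j+1}$ or $s_{j+1}\lhd_k s_j$ holds for every $j<k$.*

**Proof.** Assume there are. Call step $j$ forward if $s_j\lhd_k s_{j+1}$, and backward otherwise. Let there be $f$ forward and $b$ backward steps. Reversing the sequence if necessary, we have $f>b$.

Put $i_0=k^2$. Let $i_{j+1}=i_j-k$ for a forward step and $i_{j+1}=i_j+k+1$ for a backward one. For $j<k$ we have $k\le i_j\le 2k^2-1$, so the definition of $\lhd_k$ applies and gives $s_j(i_j)<s_{j+1}(i_{j+1})$. Hence $s_0(i_0)<s_0(i_k)$. But
$$
i_k-i_0=b-(f-b)k\le b-k<0,
$$
and $s_0$ is increasing. ∎

Put $\vartheta=(2^{\aleph_0})^+$ and let $\Sigma$ be the set of increasing $\omega$-sequences from $\vartheta$. Given $S\subseteq\Sigma$, call a finite sequence $\sigma$ *$0$-large* for $S$ if some member of $S$ extends it. Call it *$(j+1)$-large* if $\sigma^\frown\gamma$ is $j$-large for unboundedly many $\gamma<\vartheta$. The set $S$ is *rich* if the empty sequence is $j$-large for every $j<\omega$.

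**Lemma 2.** *If $\Sigma$ is covered by fewer than $\vartheta$ sets, then one of them is rich. If $S,T$ are rich and $p<\omega$, then there are $s\in S$, $t\in T$ whose first $p$ terms are all distinct and interlace in any prescribed way.*

**Proof.** Assume that $S_\xi$ $(\xi<\nu)$ are given, $\nu<\vartheta$, and the empty sequence is not $j_\xi$-large for $S_\xi$. We choose $s(0)<s(1)<\cdots$ so that, for all $\xi$ and $i\le j_\xi$, the sequence $s|i$ is not $(j_\xi-i)$-large for $S_\xi$. At each step every $\xi$ excludes only a bounded set of values, so this is possible by the regularity of $\vartheta$. Then $s$ is in none of the $S_\xi$.

For the second statement, choose the $2p$ terms in the prescribed order, each above all those chosen before. Keep $s|i$ and $t|i$ $(p-i)$-large for $S$ and $T$, respectively. At the end, extend the two sequences to members of $S$ and $T$. ∎

**Proof of Theorem 1.** Let $Y=(V,E)$ be a $\mathcal K(\Gamma)$-graph, and consider the compact space $Z^V\times(\omega\cup\{\infty\})^E$. Condition (1) for one edge defines a closed set, because the $\Gamma_n$ are closed and the label $\infty$ imposes nothing. So does condition (2) for one circuit. Finitely many of these conditions concern only a finite subgraph, and can be satisfied together. Thus $Y$ has a $\Gamma$-representation, and $(*)$ gives the upper bound.

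For the lower bound, split every $s\in\Sigma$ into consecutive blocks $s^1,s^2,\dots$, with $s^k$ of length $4k^2$. Define $Y$ on $Z\times\Sigma$ by joining $(z,s)$ and $(z',t)$ if, for some $n$,
$$
\{z,z'\}\in\Gamma_n\quad\text{and}\quad s^k\lhd_k t^k\ \ (1\le k\le n).
$$
Label the edge by such an $n$, and let $\varphi$ be the projection to $Z$. If a circuit of odd length $k$ had only labels $\ge k$, the $k$-th blocks of its vertices would contradict Lemma 1. So this is a $\Gamma$-representation.

Assume that $c$ is a good coloring of $Y$ with fewer than ${\rm Chr}(\Gamma)$ colors. As $|Z|\le2^{\aleph_0}$, Lemma 2 gives for every $z$ a color $\xi(z)$ such that
$$
S_z=\{s:c(z,s)=\xi(z)\}
$$
is rich. There is an edge $\{z,z'\}$ of some $\Gamma_n$ with $\xi(z)=\xi(z')$. By Lemma 2 we can find $s\in S_z$ and $t\in S_{z'}$ with $s^k\lhd_k t^k$ for $1\le k\le n$. Then $(z,s)$ and $(z',t)$ are joined and have the same color. ∎

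**Theorem 2.** *There is a decidable class $\mathcal K$ of finite graphs such that an uncountably chromatic $\mathcal K$-graph exists if and only if $2^{\aleph_0}>\aleph_1$.*

**Proof.** Let $Z=C\times C^\omega\times C^\omega$. The coordinates of $x\in Z$ will be written as $m^x$, $r^x_i$, $d^x_i$ $(i<\omega)$. Put $y\to_n x$ if

- (a) $r^y_i=r^x_i$ for $i<n$;
- (b) $m^y\ne m^x$, and $d^y_i\ne d^x_i$ for $i<n$;
- (c) $r^x_n=m^y$ and $d^x_n=r^y_n$.

Let $\{x,y\}\in\Gamma_k$ if $y\to_n x$ holds for some $n\le k$, with each inequality of (b) visible in the first $k$ digits. The graphs $\Gamma_k$ are closed. Their union consists of all pairs $\{x,y\}$ such that $y\to_n x$ for some $n$. We take $\mathcal K=\mathcal K(\Gamma)$.

To decide whether a graph on $h$ vertices belongs to $\mathcal K$, we need only try finite labels below $h$ and the label $\infty$. Only $m^x$ and the coordinates with $i<h$ then matter. Replacing all their digits after the first $h$ by zeros preserves the representation, so a finite search suffices.

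By Theorem 1, it remains to prove the next two lemmas. In the first, a coordinate is recovered from a larger one and a natural number, as in Sierpiński's decomposition of the plane [11].

**Lemma 3.** *If $2^{\aleph_0}=\aleph_1$, then ${\rm Chr}(\Gamma)\le\aleph_0$.*

**Proof.** Well-order $C$ by $\prec$ in type $\omega_1$. For $z\in C$ fix an injection $e_z:\{w:w\preceq z\}\to\omega$. Call $x$ *regular* if $r^x_i\prec m^x$ and $r^x_i\prec d^x_j$ for all $i,j$. The regular points form an independent set, as for regular $x,y$ the relation $y\to_n x$ would give
$$
r^y_n\prec m^y=r^x_n\prec d^x_n=r^y_n .
$$
Give them one color, used for no other point.

If $x$ is not regular, choose $i$ and a coordinate $w^x$, either $m^x$ or some $d^x_j$, with $w^x\preceq r^x_i$. Choose $k>i$, and in the second case also $k>j$. For $n<k$ let $U_n$ be a basic clopen neighborhood of $m^x$, which omits $r^x_n$ if $r^x_n\ne m^x$. The color of $x$ records $i$, $k$, the place of $w^x$ among the coordinates, the number $e_{r^x_i}(w^x)$, and $(U_n:n<k)$. There are countably many colors.

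Assume that $y\to_n x$ and the two points have the same such color. If $n\ge k$, then $r^y_i=r^x_i$ by (a). Hence $w^y=w^x$, contrary to (b). If $n<k$, then $r^x_n=m^y\ne m^x$, so $m^y\notin U_n$. But $U_n$ also appears in the color of $y$, so it is a neighborhood of $m^y$. ∎

**Lemma 4.** *If $2^{\aleph_0}>\aleph_1$, then ${\rm Chr}(\Gamma)>\aleph_0$.*

**Proof.** By a fixed injection, we regard $\omega_2$ as a subset of $C$. Assume that $c:Z\to\omega$ is a good coloring.

Let $\theta$ be a large regular cardinal. Take elementary submodels $M_0\in M_1\in\cdots$ of $H(\theta)$, each of cardinal $\aleph_1$, each including $\omega_1$ and containing $c$ and the injection. Then $\delta_n=M_n\cap\omega_2$ is an uncountable ordinal, and $\delta_n<\delta_{n+1}$. Let $N$ be a countable elementary submodel containing $c$, the injection, and the sequence $(M_n:n<\omega)$. In particular, every $\delta_n$ is in $N$.

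We construct a point $x=(m,(r_n),(d_n))$. Pick $m\in\delta_0\setminus N$. By recursion on $n$ we choose
$$
r_n\in\delta_{n+1}\cap N,\qquad d_n\in\delta_{n+1}\setminus N .
$$
Call $y\in Z$ a *candidate at $n$* if

- $c(y)=n$;
- $r^y_i=r_i$ and $d^y_i\ne d_i$ for $i<n$;
- $m^y\in\delta_{n+1}\cap N$ and $r^y_n\in\delta_{n+1}\setminus N$.

If there is a candidate, choose one and put $r_n=m^y$, $d_n=r^y_n$. Otherwise put $r_n=\delta_n$, and let $d_n$ be any element of $\delta_{n+1}\setminus N$.

Now let $n=c(x)$. If a candidate $y$ was chosen at $n$, then $m^y\neq m$, as only the former is in $N$. So $y\to_n x$ and $c(y)=c(x)$, which is impossible. Therefore there is no candidate at $n$, and $r_n=\delta_n$.

For $u=(\beta,s_0,\dots,s_{n-1})\in\omega_2^{n+1}$, let $A(u)$ be the set of those $\gamma<\omega_2$ for which some $y$ satisfies
$$
c(y)=n,\quad m^y=\beta,\quad r^y_n=\gamma,\quad r^y_i=r_i,\quad d^y_i=s_i\qquad(i<n).
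$$
The function $A$ is definable from parameters in $M_n\cap N$, so it belongs to both models. The tuple $u_0=(m,d_0,\dots,d_{n-1})$ is in $M_n$, and $x$ witnesses that $\delta_n\in A(u_0)$. A bounded subset of $\omega_2$ that belongs to $M_n$ is included in $\delta_n$. Hence $A(u_0)$ is unbounded.

Let $u=(\beta,s_0,\dots,s_{n-1})$ be the lexicographically first tuple with $A(u)$ unbounded. Then $u\in M_n\cap N$. The model $M_n$ contains an injection of $\omega_1$ into $A(u)$, so $A(u)\cap\delta_n$ is uncountable. Choose $\gamma\in(A(u)\cap\delta_n)\setminus N$, and a point $y$ witnessing $\gamma\in A(u)$. Then $m^y=\beta\in\delta_n\cap N$. Also $d^y_i\ne d_i$ for $i<n$, as $s_i\in N$ and $d_i\notin N$. So $y$ is a candidate at $n$, a contradiction. This proves Lemma 4 and Theorem 2. ∎

Recall that $\lambda\to(\omega)^{<\omega}_\nu$ means that for every $F:[\lambda]^{<\omega}\to\nu$ there is an infinite $H\subseteq\lambda$ such that $F$ is constant on each $[H]^n$. The least $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$, if there is one, is the $\omega$-Erdős cardinal $\kappa(\omega)$. We use Silver's theorem that $\kappa(\omega)$ is strongly inaccessible and satisfies $\kappa(\omega)\to(\omega)^{<\omega}_\nu$ for every $\nu<\kappa(\omega)$; see [6, §7].

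**Theorem 3.** *There is a decidable class $\mathcal K$ of finite graphs such that an uncountably chromatic $\mathcal K$-graph exists if and only if $\kappa(\omega)$ exists. In that case the least cardinality of such a graph is $\kappa(\omega)$, and the largest chromatic number of a $\mathcal K$-graph is $2^{\aleph_0}$.*

**Proof.** For an infinite set $S$, let $Z(S)$ consist of the pairs $(r,a)$ with $r\in C$ and $a:\omega\to S$ injective. Join $(r,a)$ and $(r',a')$ in $\Gamma_n(S)$ if $r,r'$ first differ at $n$ and
$$
a(i+1)=a'(i)\qquad(i<n),
$$
or if this holds with the two vertices exchanged. Put $\mathcal K=\mathcal K(\Gamma(\omega))$.

For a graph on $h$ vertices, only the first $h$ digits of each $r$ matter, together with the equalities among the first $h$ terms of the sequences $a$. So $\mathcal K$ is decidable. Notice also that $(r,a)\mapsto r$ is a good coloring of every $\Gamma_n(S)$, whence ${\rm Chr}(\Gamma(S))\le2^{\aleph_0}$.

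**Lemma 5.** *Every $\mathcal K$-graph $Y=(V,E)$ has a $\Gamma(S)$-representation for some $S$ with $|S|\le|V|+\aleph_0$. Conversely, the union of the graphs $\Gamma_n(S)$ is a $\mathcal K$-graph.*

**Proof.** For the first statement we look for points $r_v\in C$ $(v\in V)$, labels for the edges, and an equivalence relation on $V\times\omega$. The equivalence classes will form $S$, and $a_v(i)$ will be the class of $(v,i)$. The possible choices form a compact product space. The axioms of equivalence, the injectivity of each $a_v$, and conditions (1) and (2) are all closed requirements, each involving finitely many vertices. Any finitely many of them can be met, as $Y$ is a $\mathcal K$-graph. So all of them can.

For the converse, label each edge by the place where $r$ and $r'$ first differ. Assume that $v_0,\dots,v_k=v_0$ is a circuit of odd length $k$ with all labels $\ge k$. Let $a_j$ be the second coordinate of $v_j$. Choose integers $i_0,\dots,i_k$ with minimum $0$ as follows. If $a_j(i+1)=a_{j+1}(i)$ for all $i<k$, put $i_{j+1}=i_j-1$. Otherwise $a_{j+1}(i+1)=a_j(i)$ for all $i<k$, and we put $i_{j+1}=i_j+1$.

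All $i_j$ are at most $k$, so $a_j(i_j)=a_{j+1}(i_{j+1})$ for every $j<k$. Thus $a_0(i_0)=a_0(i_k)$. But $i_0\ne i_k$, as $k$ is odd. This contradicts injectivity and proves (2). Finally, a finite subgraph involves only countably many elements of $S$, so it has a $\Gamma(\omega)$-representation. ∎

The next statement essentially goes back to Silver [12]. We include a proof.

**Lemma 6.** *If $\lambda$ is infinite and $\lambda\not\to(\omega)^{<\omega}_2$, there is a structure $M$ on $\lambda$, in a countable language, with the following property. For every injective $a:\omega\to\lambda$ there are $n$ and a formula $\psi$ such that $\psi(a(0),\dots,a(n-1))$ and $\psi(a(1),\dots,a(n))$ have different truth values in $M$.*

**Proof.** Let $F:[\lambda]^{<\omega}\to2$ have no infinite homogeneous set. Let $M$ be $(\lambda,<)$ with relations coding the restrictions of $F$ to the sets $[\lambda]^n$, and with Skolem functions. Assume that the conclusion fails for $a$, and let $H$ be the Skolem hull of its range. Then $a(i)\mapsto a(i+1)$ extends to an elementary embedding $j:H\to H$.

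This map preserves order and is not the identity. Let $\alpha_0$ be the least ordinal it moves, and put $\alpha_{i+1}=j(\alpha_i)$. The $\alpha_i$ increase. If $x$ is a finite subset of $H\cap\alpha_0$ and $i_1<\cdots<i_p$, then
$$
F\bigl(x\cup\{\alpha_{i_1},\dots,\alpha_{i_p}\}\bigr)=F\bigl(x\cup\{\alpha_{i_1+1},\dots,\alpha_{i_p+1}\}\bigr).
$$
As $H\prec M$, this holds for all finite $x\subseteq\alpha_0$. For each size of $x$ this is a first order statement about finitely many of the $\alpha_i$. Applying $j$ to it $q$ times, we get the same equality whenever $x\subseteq\alpha_q$ and $q\le i_1<\cdots<i_p$.

So we may lower a final segment of a finite set of indices by one, whenever there is a gap before it, without changing the value of $F$. Repeating this, we bring every set of $n$ indices to $\{0,\dots,n-1\}$. Therefore $\{\alpha_i:i<\omega\}$ is homogeneous, a contradiction. ∎

**Lemma 7.** *If $\lambda$ is infinite and $\lambda\not\to(\omega)^{<\omega}_2$, then ${\rm Chr}(\Gamma(\lambda))\le\aleph_0$. If $\kappa=\kappa(\omega)$, then ${\rm Chr}(\Gamma(\kappa))=2^{\aleph_0}$.*

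**Proof.** For the first statement, given $(r,a)$, choose $n$ and $\psi$ by Lemma 6. Color $(r,a)$ by $n$, $\psi$, $r|n$, and the truth value of $\psi(a(0),\dots,a(n-1))$. Assume that $(r,a)$ and $(r',a')$ are joined and have the same color. As $r|n=r'|n$, we may assume that
$$
(a'(0),\dots,a'(n-1))=(a(1),\dots,a(n)).
$$
Then $\psi$ has the same truth value on this tuple as on $(a(0),\dots,a(n-1))$, contrary to its choice.

For the second statement, let $c:Z(\kappa)\to\nu$ with $\nu<2^{\aleph_0}$. For a finite increasing sequence $\sigma$ from $\kappa$, put
$$
F(\sigma)=\{(r,\xi):c(r,b)=\xi\text{ for some injective }b\text{ extending }\sigma\}.
$$
This function has at most $2^{2^{\aleph_0}}<\kappa$ values. Let $a$ enumerate a homogeneous set of type $\omega$ in increasing order. There are $r\ne r'$ with $c(r,a)=c(r',a)$. Call this color $\xi$, and let $n$ be the first place where $r$ and $r'$ differ. Then
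$$
(r',\xi)\in F(a(0),\dots,a(n-1))=F(a(1),\dots,a(n)).
$$
So there is an $a'$ extending $(a(1),\dots,a(n))$ with $c(r',a')=\xi$. The vertices $(r,a)$ and $(r',a')$ are joined in $\Gamma_n(\kappa)$, and $c$ is not good. ∎

We can now finish the proof of Theorem 3. By Lemma 5, Lemma 7 and $(*)$, a $\mathcal K$-graph is countably chromatic unless $\kappa(\omega)$ exists and the graph has at least $\kappa(\omega)$ vertices. Its chromatic number is in any case at most $2^{\aleph_0}$. If $\kappa=\kappa(\omega)$ exists, the union of the $\Gamma_n(\kappa)$ is a $\mathcal K$-graph of cardinal $\kappa^{\aleph_0}=\kappa$ and chromatic number $2^{\aleph_0}$. ∎

**Theorem 4.** *If $X$ is a graph and $\aleph_1\le\lambda\le{\rm Chr}(X)$, then there is a graph $Y$ with ${\rm Chr}(Y)=\lambda$ such that every finite subgraph of $Y$ is isomorphic to a subgraph of $X$.*

**Proof.** Assume first that $\lambda=\mu^+$. Passing to an induced subgraph of least possible cardinality, we may assume that ${\rm Chr}(X)>\mu$ while every subgraph with fewer vertices is $\mu$-colorable. Write $X$ as the union of a continuous, strictly increasing chain $(M_\xi:\xi<|X|)$ of elementary submodels. Here $M_0$ is countably infinite and $|M_\xi|<|X|$ for all $\xi$.

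The *level* of a vertex $v$ is the least $\xi$ with $v\in M_\xi$. It is $0$ or a successor. Let $X'$ consist of those edges of $X$ whose ends have different, nonzero levels. Each level spans a $\mu$-colorable graph. Hence ${\rm Chr}(X')>\mu$, since otherwise we could color a vertex by its color in $X'$, its color inside its level, and whether that level is $0$.

As in [10], we build guesses for a coloring into the vertices. The vertices of $Y$ are the pairs $(f,v)$ where, for some $\xi$, the vertex $v$ has level $\xi+1$ and $f:M_\xi\to\mu$. Fix a well-ordering of $X$. Given $(f,v)$ and $i<\mu$, look for the first $u\in M_\xi$ that is joined to $v$ in $X'$ and has $f(u)=i$. If there is one, and its level is $\eta+1$, join $(f,v)$ to $(f|M_\eta,u)$. There are no other edges.

**Lemma 8.** ${\rm Chr}(Y)=\mu^+$.

**Proof.** Every edge of $Y$ joins two different levels, and every vertex has at most $\mu$ neighbors on lower levels. So recursion on the levels gives a good coloring with $\mu^+$ colors.

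Assume that $c$ is a good coloring with $\mu$ colors. Define a coloring $F$ of the vertices of $X$ by recursion. Let $F$ be $0$ on $M_0$, and put $F(v)=c(F|M_\xi,v)$ for $v$ of level $\xi+1$.

As ${\rm Chr}(X')>\mu$, some $v$ has an $X'$-neighbor $u$ of lower level with $F(u)=F(v)$. Take the first such $u$, and let the levels of $u$ and $v$ be $\eta+1$ and $\xi+1$. Then $(F|M_\eta,u)$ and $(F|M_\xi,v)$ are joined in $Y$ and get the same color under $c$. ∎

**Lemma 9.** *$Y$ is isomorphic to a subgraph of an elementary extension of $X$.*

**Proof.** We use the following standard fact. If $M\prec M'$ and $j:M\to N$ is elementary, then $j$ extends to an elementary $j':M'\to N'$, for some $N'\succ N$, with $j'[M'\setminus M]\cap N=\emptyset$. It follows from compactness, as every finite part of the required diagram can be satisfied in $N$ by interpreting the elements of $M'\setminus M$ inside $j[M]$.

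Well-order the functions $f:M_\xi\to\mu$ $(\xi<|X|)$ so that each comes after its proper restrictions. Along this ordering we build an elementary chain starting with $X$, and elementary embeddings $j_f$ of $M_{\xi+1}$ into its members.

Suppose that $f$ has domain $M_\xi$. If $\xi=0$, begin with the inclusion of $M_0$. If $\xi>0$, begin with the union of the maps $j_{f|M_\eta}$ $(\eta<\xi)$. These maps extend one another, so by continuity their union is an elementary embedding of $M_\xi$. Use the fact above to extend this embedding to $M_{\xi+1}$, sending $M_{\xi+1}\setminus M_\xi$ outside the model built so far. The result is $j_f$.

The map $(f,v)\mapsto j_f(v)$ is injective. It preserves edges, because $j_f$ extends $j_{f|M_\eta}$ for $\eta<\xi$. ∎

Lemmas 8 and 9 prove the Theorem for successor $\lambda$. They give a little more. Joined vertices of $Y$ have the same restriction $f|M_0$, and the definition of the edges does not otherwise depend on it. So $Y$ is the disjoint union of infinitely many isomorphic graphs. By Lemma 9, every finite subgraph of $Y$ therefore has arbitrarily many pairwise disjoint copies in $X$.

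If $\lambda$ is a limit cardinal, construct such a graph $Y_\mu$ for every infinite cardinal $\mu<\lambda$, and let $Y$ be their disjoint union. Then ${\rm Chr}(Y)=\lambda$. A finite subgraph of $Y$ is the disjoint union of finite subgraphs of finitely many $Y_\mu$. By the preceding paragraph, these can be placed disjointly in $X$. ∎

Thus, for every class $\mathcal K$ closed under isomorphism, the uncountable chromatic numbers of $\mathcal K$-graphs form an initial segment of the uncountable cardinals. For the classes of Theorem 1 this segment consists exactly of the uncountable cardinals that are at most ${\rm Chr}(\Gamma)$.
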